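\documentclass[aps,prx,reprint,amsmath,amssymb,nofootinbib]{revtex4-2}
\usepackage{amsthm,bbm,booktabs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\id}{\mathbbm{1}}
\renewcommand{\i}{\mathrm{i}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\scL}{\mathcal{L}}
\newcommand{\scT}{\mathcal{T}}
\newcommand{\scC}{\mathcal{C}}
\newcommand{\scP}{\mathcal{P}}
\newcommand{\scQ}{\mathcal{Q}}
\newcommand{\scK}{\mathcal{K}}
\newcommand{\scV}{\mathcal{V}}
\newcommand{\scR}{\mathcal{R}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\kb}[2]{|#1\rangle\langle#2|}

\begin{document}

\title{Symmetry Classes of Many-Body Lindbladians:\\ Ten with a Steady State, Fifty-Four without}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly which of the 54 non-Hermitian symmetry classes occur in the irreducible blocks of finite-dimensional Lindbladians. S\'a, Ribeiro, and Prosen proposed ten classes for steady-state sectors and 19 more for other sectors. Their argument against Kramers degeneracy assumes a special form of the symmetry operators, and Kawabata recently found counterexamples in two classes. We prove that the tenfold way nevertheless holds in every block that contains a steady state, for arbitrary symmetry superoperators and any number of steady states. The proof applies a Perron--Frobenius argument to the Hermitian part of the resolvent. It uses only positivity of the evolution, and without positivity the number of classes rises to fifteen. Each of the ten classes is realized, in arbitrarily large dimension, by Lindbladians that have no unitary symmetry at all. In blocks without a steady state there is no restriction. We realize all 54 classes in boundary-driven qubit chains of any length, with symmetries that are products of a ket and a bra operator, and we prove that these blocks are irreducible. We also obtain a tenfold way for classical Markov generators with orthogonal symmetries.
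\end{abstract}

\maketitle

\section{Introduction}

Once its commuting symmetries have been resolved, a Hamiltonian falls into one of ten Altland--Zirnbauer classes~\cite{AZ}. For non-Hermitian operators the list grows to 38 classes~\cite{BL,KSUS}, or to 54 if the real and imaginary axes are distinguished~\cite{LiuChen}. The class has direct spectral consequences. In particular, a transposition symmetry $\scC_+$ with $\scC_+^2=-1$ doubles every eigenvalue (Kramers degeneracy) and selects one of the three known types of bulk level repulsion~\cite{Hamazaki}.

The generator of a Markovian open quantum system, the Lindbladian~\cite{GKS,Lindblad}, must preserve Hermiticity, trace, and positivity. Which classes are compatible with these constraints? For single-particle spectra, the question was studied in Refs.~\cite{Lieu20,Kawasaki}. For many-body Lindbladians, it was raised by Kawabata \emph{et al.}~\cite{KKLNR} and by S\'a, Ribeiro, and Prosen~\cite{SRP}. The latter proposed that steady-state sectors belong to ten classes, that 19 further classes appear in other sectors, and that the remaining 25 never occur. Their exclusion argument treats symmetries built from a ket operator and a bra operator, under an algebraic assumption that holds for Pauli strings. They conjectured that the conclusion is general, and it appears as such in a recent review~\cite{review}.

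Kawabata~\cite{Kawabata26} has since shown that it is not. He constructed Lindbladians with Kramers degeneracy inside a parity sector, in classes AII$^\dagger$ and DIII$^\dagger$, and anticipated that further classes would appear (see also Ref.~\cite{Lieu22} for thermal fermions). His Kramers sectors contain no density matrix. This leaves both halves of the classification open: the tenfold way has no general proof, and the list of classes in the other sectors is unknown.

In this paper, we settle both halves. Our results are summarized in Table~\ref{tab:summary}. First, we prove that a block containing a density matrix belongs to one of the ten classes of Ref.~\cite{SRP}, with no assumption on the symmetry operators (Theorem~\ref{thm:ten}, Sec.~\ref{sec:class}). Second, we show that this list cannot be shortened, even for Lindbladians without any unitary symmetry (Theorem~\ref{thm:sharp}), and that it is positivity that removes the other five candidates (Proposition~\ref{prop:fifteen}). Third, we realize all 54 classes in decaying sectors of spin chains (Theorem~\ref{thm:all}). These include the 23 classes that were excluded in Ref.~\cite{SRP} and not realized in Ref.~\cite{Kawabata26}. The constructions are in Sec.~\ref{sec:examples}.

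\begin{table}[b]
\caption{Exact number of symmetry classes of an irreducible block.}
\label{tab:summary}
\begin{tabular}{@{}lcl@{}}
\toprule
Setting & Classes & Result\\
\midrule
Lindbladian, no unitary symmetry & 10 & Thms.~\ref{thm:ten}, \ref{thm:sharp}\\
Lindbladian, block with steady state & 10 & Thms.~\ref{thm:ten}, \ref{thm:sharp}\\
Lindbladian, any other block & 54 & Thm.~\ref{thm:all}\\
No positivity, no unitary symmetry & 15 & Prop.~\ref{prop:fifteen}\\
\bottomrule
\end{tabular}
\end{table}

\section{Classification of Lindbladian blocks}
\label{sec:class}

\subsection{Sectors and blocks}

Let $\fB$ be the space of complex $N\times N$ matrices with the inner product $\langle X,Y\rangle=\Tr X^\dagger Y$. A Lindbladian is a superoperator
\begin{equation}
\scL X=-\i[H,X]+\sum_m\Big(L_mXL_m^\dagger-\tfrac12\{L_m^\dagger L_m,X\}\Big)
\end{equation}
with $H=H^\dagger$. A \emph{sector} is a nonzero subspace $\scV\subseteq\fB$ invariant under both $\scL$ and $\scL^\dagger$. Equivalently, it is an eigenspace of a unitary superoperator that commutes with $\scL$. This includes the sectors of weak and strong symmetries~\cite{BucaProsen}. A \emph{block} is an irreducible sector, that is, one with no smaller sector inside it. By Schur's lemma, a sector is a block if and only if only scalars commute with both $\scL|_\scV$ and its adjoint.

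A sector contains a steady state if and only if it contains a density matrix, because the time average of an evolving density matrix is a steady state in the same sector.

Following Refs.~\cite{Prosen12,SRP,KKLNR}, we classify the shifted operator
\begin{equation}
M=\scL|_\scV-\frac{\Tr\scL|_\scV}{\dim\scV}=S+A,
\end{equation}
where $S=S^\dagger$ and $A=-A^\dagger$.

\subsection{Symmetry operators and classes}
\label{sec:classes}

Let $G=\mathbb Z_2^3$, with elements $g=(a,b,\varphi)$ given by three signs. We also regard $a$, $b$, and $\varphi$ as characters of $G$. An operator $U$ on $\scV$ \emph{implements} $g$ if it is unitary for $\varphi=+1$, antiunitary for $\varphi=-1$, and
\begin{equation}\label{eq:implement}
USU^{-1}=aS,\qquad UAU^{-1}=bA.
\end{equation}
The seven nontrivial elements are the seven symmetries of Ref.~\cite{SRP}:
\begin{equation}
\begin{array}{c|ccccccc}
 &\scT_+&\scC_+&\scC_-&\scT_-&\scQ_+&\scQ_-&\scP\\ \hline
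a&+&+&-&-&+&-&-\\
b&+&-&+&-&-&+&-\\
\varphi&-&-&-&-&+&+&+
\end{array}
\end{equation}
For instance, $\scC_+M^\dagger\scC_+^{-1}=M$. We impose no other condition on $U$.

The implemented elements form a subgroup $\Gamma\subseteq G$. On a block, the operator implementing a given element is unique up to a phase. Fix independent generators $g_1,\dots,g_r$ of $\Gamma$, at most one of them antiunitary, and normalize the unitary ones to square to $+1$. Any two of these operators then commute or anticommute, and the antiunitary one squares to $\pm1$. The \emph{class} of the block is the group $\Gamma$ together with these signs. Summing over $r=0,1,2,3$, the number of classes is
\begin{equation}
1+(3+4\cdot2)+(2+6\cdot4)+16=54.
\end{equation}
Fifteen classes have $\scT_+^2=+1$. They are labeled by the squares of the other antiunitary symmetries, as in Table~\ref{tab:classes}. Five of them have $\scC_+^2=-1$, and we call the other ten the \emph{tenfold way}.

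\begin{table}[t]
\caption{The fifteen classes with $\scT_+^2=+1$, named as in Ref.~\cite{SRP}. Each entry lists $(\scC_+^2,\scC_-^2,\scT_-^2)$, with $0$ for an absent symmetry.}
\label{tab:classes}
\begin{tabular}{@{}llllll@{}}
\toprule
\multicolumn{4}{c}{Tenfold way}&\multicolumn{2}{c}{Kramers classes}\\
\midrule
AI&$(0,0,0)$&BDI$^\dagger$&$(+,0,0)$&DIII$^\dagger$&$(-,0,0)$\\
AI$_+$&$(0,0,+)$&BDI$_{++}$&$(+,+,+)$&BDI$_{+-}$&$(-,+,+)$\\
AI$_-$&$(0,0,-)$&BDI$_{-+}$&$(+,+,-)$&BDI$_{--}$&$(-,+,-)$\\
BDI&$(0,+,0)$&CI$_{+-}$&$(+,-,+)$&CI$_{++}$&$(-,-,+)$\\
CI&$(0,-,0)$&CI$_{--}$&$(+,-,-)$&CI$_{-+}$&$(-,-,-)$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{No Kramers degeneracy in steady-state sectors}

For an orthogonal projector $P$ on $\mathbb C^N$, write $\fB_P=P\fB P$. We call $P\neq0$ \emph{reducing} if $\fB_P$ is a sector, and \emph{minimal} if, in addition, no smaller projector is reducing.

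For a Lindbladian, $P$ is reducing exactly when it commutes with $H$ and with every $L_m$, i.e., when it is a strong symmetry. Indeed, let $Q=\id-P$ and $K=\i H+\frac12\sum_mL_m^\dagger L_m$. If $\fB_P$ is invariant under $\scL$, then $0=\Tr Q\scL(P)=\sum_m\|QL_mP\|^2$, and hence also $0=Q\scL(P)P=-QKP$. Invariance under $\scL^\dagger$ gives in the same way $QL_m^\dagger P=QK^\dagger P=0$. The converse is immediate. Restricting to $\fB_P$ with $P$ minimal therefore means resolving all strong symmetries. If there are none, $P=\id$.

\begin{theorem}\label{thm:ten}
Let $\scL$ be a Lindbladian or, more generally, any superoperator such that $e^{t\scL}$ is a positive map for all $t\geq0$. Let $\scV$ be a sector that contains a density matrix.

(i) If $\scV$ is closed under $X\mapsto X^\dagger$ and lies in $\fB_P$ with $P$ minimal, then no operator implementing $\scT_+$ or $\scC_+$ on $\scV$ squares to $-1$.

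(ii) If $\scV$ is a block, then it belongs to the tenfold way.
\end{theorem}

Part (i) does not require irreducibility. It applies to the sectors used in practice, which are defined by the known weak and strong symmetries and may split further. For example, if $\scL(\id)=0$, the identity spans a block by itself.

When the steady state is unique, the simple eigenvalue zero already rules out Kramers degeneracy. Li and Tang~\cite{LiTang} use this for ergodic classical chains. But a Lindbladian can have several steady states that are not distinguished by any symmetry, such as two dark states fed by the same decaying levels. We therefore look for a simple eigenvalue of a different operator,
\begin{equation}
\Sigma=\scR+\scR^\dagger,\qquad
\scR=(\mu-\scL)^{-1}=\int_0^\infty e^{-\mu t}e^{t\scL}\,dt,
\end{equation}
where $\mu$ is real and exceeds the real part of every eigenvalue of $\scL$. This operator is self-adjoint, and unlike $\scL+\scL^\dagger$ it retains the information in $H$.

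Recall that $\langle X,Y\rangle\geq0$ for $X,Y\geq0$, with equality only if the supports are orthogonal. Adjoints of positive maps are positive, so $e^{t\scL^\dagger}$ and $\Sigma$ are positive maps. Positive maps commute with $X\mapsto X^\dagger$.

\begin{lemma}\label{lem:support}
Let $Y\geq0$ be nonzero with support projector $P$. Suppose that for all $t\geq0$
\begin{equation}\label{eq:noleak}
\langle\id-P,e^{t\scL}Y\rangle=\langle\id-P,e^{t\scL^\dagger}Y\rangle=0.
\end{equation}
Then $\fB_P$ and $\fB_{\id-P}$ are invariant under $\scL$ and $\scL^\dagger$.
\end{lemma}

\begin{proof}
Every $X\geq0$ in $\fB_P$ satisfies $X\leq cY$ for some $c$. So Eq.~\eqref{eq:noleak} holds with $X$ in place of $Y$, and $e^{t\scL}X$ and $e^{t\scL^\dagger}X$ lie in $\fB_P$. Such $X$ span $\fB_P$, which proves its invariance. Next,
$\langle P,e^{t\scL}(\id-P)\rangle=\langle e^{t\scL^\dagger}P,\id-P\rangle=0$,
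and likewise with $\scL$ and $\scL^\dagger$ exchanged. The first step, applied to $\id-P$, completes the proof.
\end{proof}

If $P'<P$ are both reducing, Lemma~\ref{lem:support} with $Y=P'$ shows that $\fB_{P-P'}=\fB_P\cap\fB_{\id-P'}$ is a sector. By induction,
\begin{equation}\label{eq:decomp}
\id=\sum_kP_k
\end{equation}
with mutually orthogonal minimal projectors $P_k$.

The next lemma is a noncommutative Perron--Frobenius theorem for $\Sigma$. The variational step in its proof is standard~\cite{Gross,Lieb}; see Ref.~\cite{EHK} for the general theory.

\begin{lemma}\label{lem:PF}
If $P$ is minimal, the largest eigenvalue $\lambda$ of $\Sigma$ on $\fB_P$ is simple. It has an eigenvector $\omega\geq0$ with support $P$.
\end{lemma}

\begin{proof}
The eigenspace is spanned by Hermitian matrices. Let $X=X_+-X_-$ be one of them, split into positive and negative parts, and put $|X|=X_++X_-$. Then $X$ and $|X|$ have the same norm, and
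\begin{equation}
\langle|X|,\Sigma|X|\rangle-\langle X,\Sigma X\rangle=4\langle X_+,\Sigma X_-\rangle\geq0.
\end{equation}
By the variational principle, $|X|$ lies in the eigenspace, and so do $X_+$ and $X_-$.

Now let $Y\geq0$ be a nonzero element of the eigenspace, with support $P'\leq P$. Then
\begin{equation}
0=\langle\id-P',\Sigma Y\rangle
=\int_0^\infty e^{-\mu t}\langle\id-P',(e^{t\scL}+e^{t\scL^\dagger})Y\rangle\,dt .
\end{equation}
Both terms of the integrand are continuous and non-negative, so both vanish identically. By Lemma~\ref{lem:support}, $P'$ is reducing, and minimality gives $P'=P$.

Since $X_+$ and $X_-$ have orthogonal supports, one of them is zero. Every nonzero Hermitian eigenvector is thus definite on the range of $P$ and has nonzero trace. An eigenspace of dimension two or more would contain a nonzero traceless Hermitian matrix.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ten}]
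(i) The operators $\scR$ and $\scR^\dagger$ are polynomials in $\scL$ and $\scL^\dagger$, respectively. Hence $\scV$ is invariant under $\Sigma$, and under the spectral projector of $\Sigma|_{\fB_P}$ onto $\omega$. A density matrix $\rho\in\scV$ has $\langle\omega,\rho\rangle>0$, so $\omega\in\scV$.

Because $\scV$ is closed under Hermitian conjugation, $\Tr\scL|_\scV$ is real. An operator $U$ implementing $\scT_+$ therefore fixes $\scL|_\scV$ under conjugation, and one implementing $\scC_+$ exchanges it with its adjoint. In both cases $U$ commutes with $\Sigma|_\scV$. As $\lambda$ is simple, $U\omega=c\,\omega$ for some $c$. Antilinearity gives $U^2\omega=|c|^2\omega$, so $U^2\neq-1$.

(ii) Let $\rho\in\scV$ be a density matrix. The image of $\scV$ under $X\mapsto X^\dagger$ is a block that shares $\rho$ with $\scV$, so it equals $\scV$. Hermitian conjugation therefore implements $\scT_+$ on $\scV$, with square $+1$.

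By Eq.~\eqref{eq:decomp}, $P_k\rho P_k\neq0$ for some $k$. The map $\pi(X)=P_kXP_k$ is the orthogonal projector onto a sector, so it commutes with $\scL$ and $\scL^\dagger$. By Schur's lemma, $\pi|_\scV$ is a nonzero multiple of an isometry. Thus $\scL|_\scV$ is unitarily equivalent to $\scL|_{\pi\scV}$. The sector $\pi\scV\subseteq\fB_{P_k}$ satisfies the hypotheses of (i), which excludes $\scC_+^2=-1$.
\end{proof}

The proof also locates these blocks. In any orthogonal decomposition of $\fB_P$ into blocks, with $P$ minimal, the simple eigenvector $\omega$ lies in exactly one of them. That block is the only one in $\fB_P$ that contains a density matrix.

\subsection{Channels and classical processes}
\label{sec:channels}

Theorem~\ref{thm:ten} uses neither trace preservation nor complete positivity. It covers every positive map $\mathcal E$, and in particular every quantum channel, since $e^{t\mathcal E}$ is then positive. It also covers a classical Markov generator $W$. Choose $c$ so that $W+c$ has non-negative entries, and let $\mathcal E$ apply $W+c$ to the diagonal of a matrix and erase the other entries. The diagonal matrices then form a sector of the positive map $\mathcal E$, with the same shifted operator as $W$.

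\section{Realizations of all allowed classes}
\label{sec:examples}

To place an example in a class, one must exhibit its symmetries, and also prove that it is irreducible and has no further ones. We first build a family of matrices for which all three properties can be read off, and then turn these matrices into Lindbladians.

\subsection{Matrices with prescribed symmetries}
\label{sec:gadget}

Let $\scK$ be complex conjugation in a fixed basis. For $g\in G$ and a character $\chi$, we write $x^{[\chi]}=x$ if $\chi(g)=-1$, and $x^{[\chi]}=\id$ otherwise. We also write $O^\sharp=O^*$ if $g$ is antiunitary, and $O^\sharp=O$ otherwise.

Let $E=\mathbb C^2\otimes\mathbb C^k$ with $k\geq8$, let $e_{jl}$ be the matrix units of $\mathbb C^k$, and put $J=\i\sigma^y$. Choose $\tau\in\{\id,\sigma^z\}$ and $\kappa\in\{\sigma^x,J\}$, and define the real orthogonal matrices
\begin{equation}
\begin{gathered}
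R_+=\tau\otimes\sum_j(-1)^je_{jj},\qquad R_-=\kappa\otimes\id,\\
r_g=R_-^{[a]}R_+^{[b]}.
\end{gathered}
\end{equation}
A real matrix $Y$ on $E$ has \emph{degree} $\chi\in\{1,a,b,ab\}$ if $r_gYr_g^{-1}=\chi(g)Y$ for all $g$. For $j<l$, we call $\id\otimes e_{jl}$ and $\sigma^z\otimes e_{jl}$ \emph{links} on the pair $(j,l)$. Their degrees are
\begin{equation}
\begin{array}{c|cc}
&l-j\text{ even}&l-j\text{ odd}\\ \hline
\id\otimes e_{jl}&1&b\\
\sigma^z\otimes e_{jl}&a&ab
\end{array}
\end{equation}
Set $l_0=4$ if $\tau=\id$, and $l_0=3$ if $\tau=\sigma^z$. Define
\begin{equation}
\begin{gathered}
S_0=\sigma^z\otimes\sum_jj\,e_{jj},\qquad A_0=Y_0-Y_0^\top,\\
Y_0=\id\otimes\sum_{j<k}e_{j,j+1}+\kappa\otimes e_{1l_0}.
\end{gathered}
\end{equation}
Then $S_0$ has degree $a$ and $A_0$ has degree $b$. The matrix $S_0$ is diagonal with simple spectrum, and the nonzero entries of $A_0$ form a connected graph. So only scalars commute with both.

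Call a pair $j<l$ \emph{free} if it does not occur in $Y_0$. There are at least $k$ free pairs with $l-j$ even and at least $k$ with $l-j$ odd. This holds for $k=8$, and each further index adds a pair of each parity.

Now let $B$ be a traceless anti-Hermitian operator on a second space $\mathcal W$. Let $O_1,\dots,O_s$, with $s\leq k$, be operators on $\mathcal W$, each carrying a label $\chi_i\in\{1,a,b,ab\}$. Choose links $Y_i$ of degree $b\chi_i$ on distinct free pairs, and set
\begin{equation}\label{eq:M}
M=(S_0+A_0)\otimes\id+\id\otimes B+\sum_i\big(Y_i\otimes O_i-Y_i^\top\otimes O_i^\dagger\big).
\end{equation}
This matrix is traceless, and its Hermitian part is $S=S_0\otimes\id$.

\begin{lemma}\label{lem:gadget}
The operators implementing $g$ on $M$ are exactly the operators $(r_g\otimes w)\scK^{[\varphi]}$ with $w$ unitary and
\begin{equation}\label{eq:wcond}
wB^\sharp w^\dagger=b(g)B,\qquad wO_i^\sharp w^\dagger=\chi_i(g)O_i\quad\text{for all }i.
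\end{equation}
\end{lemma}

\begin{proof}
Sufficiency follows from the degrees. Conversely, let $U$ implement $g$. It commutes with $S^2$, hence with the spectral projectors $\Pi_j=\id\otimes e_{jj}\otimes\id$ of $S^2$. Conjugation by $U$ therefore multiplies each $\Pi_jA\Pi_l$ by $b(g)$. The terms $\id\otimes B$, $A_0\otimes\id$, and $Y_i\otimes O_i$ occupy disjoint sets of index pairs $(j,l)$, so each is multiplied by $b(g)$ separately.

In particular, $U$ acts on $S_0\otimes\id$ and $A_0\otimes\id$ as $(r_g\otimes\id)\scK^{[\varphi]}$ does. The two operators differ by a unitary commuting with $S_0\otimes\id$ and $A_0\otimes\id$, which must have the form $\id\otimes w$. The remaining terms give Eq.~\eqref{eq:wcond}.
\end{proof}

For $g$ the identity, the lemma says that $M$ is irreducible if only scalars commute with $B$ and all $O_i$.

The lemma also lets us remove unwanted symmetries. Any subgroup $\Gamma\subseteq G$ is the common kernel of at most three characters $\psi$. Each is of the form $\psi=\chi$ or $\psi=\chi\varphi$, with $\chi\in\{1,a,b,ab\}$. Include the operator $O=\id$ in the first case and $O=\i\id$ in the second, with label $\chi$. For this operator, Eq.~\eqref{eq:wcond} reads $\psi(g)=1$. These \emph{breaking terms} forbid every $g\notin\Gamma$ and impose no condition on $g\in\Gamma$. If $\scT_+\in\Gamma$, only the first case arises, so the breaking terms are real.

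\subsection{The tenfold way without unitary symmetries}

The examples of Ref.~\cite{SRP} realize eight of the ten classes only in sectors of a parity symmetry. Those with a $\scC_+$ symmetry also satisfy $\scL(\id)=0$, so that the identity splits off. One might therefore suspect that strict irreducibility shortens the list. It does not.

\begin{theorem}\label{thm:sharp}
Let $N$ be a multiple of four. Each class of the tenfold way contains a Lindbladian on $\mathbb C^N$ that commutes with no unitary superoperator other than the scalars. Its steady state is unique and differs from $\id/N$.
\end{theorem}

We use the criterion of Gorini, Kossakowski, and Sudarshan~\cite{GKS}. For a Hermiticity-preserving superoperator $\Lambda$, define
\begin{equation}\label{eq:q}
q_\Lambda(F)=\sum_{i,j}\big\langle F\kb{i}{j}F^\dagger,\ \Lambda(\kb{i}{j})\big\rangle .
\end{equation}
If $\Lambda^\dagger(\id)=0$, then $\Lambda$ is a Lindbladian if and only if $q_\Lambda(F)\geq0$ for all traceless $F$. The main step is to find a point where this inequality is strict and the spectrum is already symmetric.

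\begin{lemma}\label{lem:base}
If $N$ is a multiple of four, there is a self-adjoint, Hermiticity-preserving superoperator $\Phi$ on $\fB$ with the following properties. Its spectrum is symmetric about zero, counting multiplicities. Its largest eigenvalue is $1$, which is simple with eigenvector $\id$. Finally, $q_{\Phi-1}(F)>0$ for all traceless $F\neq0$.
\end{lemma}

An explicit $\Phi$ is given in Appendix~\ref{app:base}.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Put $k=N^2/2$. Choose an orthonormal basis of Hermitian matrices in which $\Phi=\sigma^z\otimes\operatorname{diag}(\mu_1,\dots,\mu_k)$. This identifies $\fB$ with $E$ and Hermitian conjugation with $\scK$, and $\Phi$ has degree $a$. The operators $r_g\scK$ have squares
\begin{equation}\label{eq:squares}
\scT_+^2=\scC_+^2=+1,\qquad\scC_-^2=\kappa^2,\qquad\scT_-^2=(\kappa\tau)^2.
\end{equation}
The four choices of $(\kappa,\tau)$ give all four values of $(\scC_-^2,\scT_-^2)$. Every class of the tenfold way is thus obtained from some $(\kappa,\tau)$ and some $\Gamma\ni\scT_+$. Take Eq.~\eqref{eq:M} with $\mathcal W=\mathbb C$, $B=0$, and only the breaking terms of $\Gamma$. By Lemma~\ref{lem:gadget}, this is a real irreducible matrix $M$ in the desired class.

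Consider $M_t=\Phi+tM$ for $t>0$. It is real and traceless, and $r_g\scK^{[\varphi]}$ implements $g$ on it for all $g\in\Gamma$. We claim that for all but finitely many $t$ it is irreducible and has no other symmetry. For each $g$, consider the real-linear system
\begin{equation}
US=a(g)SU,\qquad UA=b(g)AU,
\end{equation}
with $U$ linear or antilinear according to $\varphi(g)$. For the irreducible matrix $M$, any nonzero solution is a multiple of an operator implementing $g$, because $U^\dagger U$ commutes with $S$ and $A$. So the system has only the zero solution for $g\notin\Gamma$, and only scalar solutions for $g$ the identity. These statements are certified by finitely many nonzero minors. For $M+t^{-1}\Phi$, the same minors are polynomials in $t^{-1}$ that do not vanish at zero, which proves the claim.

For small $t$, the matrix $M_t$ has a simple real eigenvalue $\lambda_t\to1$, with a real unit left eigenvector $\ell_t\to\id/\sqrt N$. Choose real orthogonal matrices $\Omega_t$, tending to the identity, with $\Omega_t\ell_t=\id/\sqrt N$. Set
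\begin{equation}
\scL=\Omega_tM_t\Omega_t^\top-\lambda_t .
\end{equation}
This superoperator is real in our basis, so it preserves Hermiticity, and $\scL^\dagger(\id)=0$. It tends to $\Phi-1$ as $t\to0$. By Lemma~\ref{lem:base} it is a Lindbladian for small $t$, and its shifted operator is $\Omega_tM_t\Omega_t^\top$. Its eigenvalue zero is simple. The steady state is not $\id/N$, since otherwise $\id$ would span a sector.
\end{proof}

The last step works for every real traceless matrix close to $\Phi$. Hence, up to an orthogonal change of basis, shifted Lindbladians fill an open subset of the linear space of such matrices with the given symmetries. Theorem~\ref{thm:sharp} also shows that a $\scC_+$ symmetry need not force an infinite-temperature steady state, although it does for the product operators of Ref.~\cite{SRP}.

The same proof has a classical version.

\begin{proposition}\label{prop:classical}
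Classical Markov generators that are irreducible in the sense of Sec.~\ref{sec:class}, classified by orthogonal symmetries, realize exactly the tenfold way. Each class occurs, with all rates positive, for every even number $d\geq16$ of states.
\end{proposition}

\begin{proof}
Section~\ref{sec:channels} excludes the other classes. For existence, we replace $\Phi$ by a matrix of Soules type~\cite{Soules}. Let $D_j$, for $j=1,\dots,d$, average the first $d-j+1$ coordinates and fix the others. These are nested orthogonal projectors of rank $j$ with non-negative entries, and every entry of $D_1$ is $1/d$. So $\sum_jD_j-(d+1)/2$ has a simple spectrum symmetric about zero, a constant top eigenvector, and positive off-diagonal entries. Positivity of the off-diagonal entries is an open condition, and it takes the place of $q>0$ in the proof of Theorem~\ref{thm:sharp}.
\end{proof}

This supplies examples in classes BDI and BDI$_{-+}$, two of the four left open by S\'a, Ribeiro, Prosen, and Bernard~\cite{SRPB}. That work also allows non-orthogonal symmetry operators, to which our exclusion of the Kramers classes does not apply.

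\subsection{Fifteen classes without positivity}

In Ref.~\cite{SRP}, the restrictions were attributed to the two-copy structure of Liouville space, with positivity playing no role. For general symmetry operators, positivity is essential.

\begin{proposition}\label{prop:fifteen}
For even $N\geq6$, each Kramers class of Table~\ref{tab:classes} contains an irreducible Hermiticity-preserving superoperator $\Lambda$ on $\fB$ with $\Lambda^\dagger(\id)=0$.
\end{proposition}

\begin{proof}
Take $k=N^2/4$, $\mathcal W=\mathbb C^2$, and $B=0$. Use $O_1=\sigma^x$ and $O_2=\sigma^z$, both with label $b$, together with the breaking terms of $\Gamma$. By Lemma~\ref{lem:gadget}, $M$ is real and irreducible, and its symmetries have $w=J^{[b]}$. Compared with Eq.~\eqref{eq:squares}, the signs of $\scC_+^2$ and $\scT_-^2$ are reversed. This yields all five classes.

The matrix $M_\epsilon=S+\epsilon A$ has the same symmetries for every $\epsilon>0$. For small $\epsilon$, exactly two of its eigenvalues lie near $k$. They coincide, because $(z-M_\epsilon)(R_+\otimes J)$ is antisymmetric and $\det(z-M_\epsilon)$ is therefore the square of a polynomial. Since $M_\epsilon$ is real, this eigenvalue is real. Identify $E\otimes\mathcal W$ with $\fB$ through an orthonormal Hermitian basis in which a real left eigenvector becomes $\id/\sqrt N$, and subtract the eigenvalue.
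\end{proof}

An irreducible Hermiticity-preserving generator always has $\scT_+^2=+1$. Such generators therefore realize exactly fifteen classes, even if they are required to preserve the trace.

\subsection{All 54 classes in boundary-driven spin chains}

Consider a chain of $n$ qubits with Hamiltonian
\begin{equation}\label{eq:H}
\begin{split}
H={}&\sum_{j<n}\big(J_j^x\sigma_j^x\sigma_{j+1}^x+J_j^z\sigma_j^z\sigma_{j+1}^z\big)\\
&+\sum_{j\ \mathrm{even}}\big(h_j^x\sigma_j^x+h_j^z\sigma_j^z\big).
\end{split}
\end{equation}
The couplings are arbitrary real numbers, with all $J_j^x$ and $J_j^z$ nonzero. We attach six more qubits at the left end.

\begin{theorem}\label{thm:all}
For each of the 54 classes and each $n\geq1$, there are jump operators acting only on the six extra qubits and on site $1$ such that the Lindbladian with Hamiltonian~\eqref{eq:H} has the following properties.

(i) It has a strong $\mathbb Z_2\times\mathbb Z_2$ symmetry. One of the sixteen resulting sectors, of dimension $4^{n+4}$, is irreducible and belongs to the given class. All its modes decay.

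(ii) Every symmetry of this block is the restriction of a symmetry of the full shifted Lindbladian of the form $X\mapsto VXV'^\dagger$ or $X\mapsto VX^*V'^\dagger$, with $V$ and $V'$ unitary.
\end{theorem}

It is known that a general linear evolution can be embedded in a subspace of a larger Lindbladian~\cite{Hush,Yan}, and we use the off-diagonal ancilla of Hush, Lesanovsky, and Garrahan~\cite{Hush}. The new content is that a fixed boundary term gives the exact class and irreducibility at every length, with symmetries that are global and of product form. The irreducibility proof adapts the propagation argument of local controllability~\cite{Burgarth}.

\begin{proof}
\emph{The block.} Operators on the chain and on four of the extra qubits form, after vectorization, a ladder with $8+2n$ qubits. Divide the eight extra ladder qubits into $E$, with five qubits ($k=16$), and a register $\mathcal F$ of three qubits. Let $\mathcal W$ consist of $\mathcal F$ and the $n$ rungs of the chain. Take $\tau=\id$ and $\kappa=\sigma^x$, so that $R_\pm$ are commuting real Pauli strings that square to one.

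Let $g_1,\dots,g_r$ be the generators of $\Gamma$ chosen in Sec.~\ref{sec:classes}. On $\mathcal F$, define the real Pauli strings
\begin{equation}
f_i=\sigma_i^x(\sigma_i^z)^{\delta_i}\prod_{j<i}(\sigma_j^z)^{\epsilon_{ij}},\qquad\delta_i,\epsilon_{ij}\in\{0,1\}.
\end{equation}
They satisfy $f_i^2=(-1)^{\delta_i}$ and $f_if_j=(-1)^{\epsilon_{ij}}f_jf_i$ for $j<i$. Choose $\delta_i$ and $\epsilon_{ij}$ to match the signs of the class. For $g\in\Gamma$, let $f_g$ be the corresponding ordered product.

The Hamiltonian is real and anticommutes with the real Pauli string $u=\prod_{j\ \mathrm{even}}\sigma_j^x\sigma_j^z$. Set
\begin{equation}
B=-\i(H\otimes\id-\id\otimes H),\qquad w_g=f_g\otimes(u\otimes u)^{[b\varphi]}.
\end{equation}
Since $B^\sharp=\varphi(g)B$, we have $w_gB^\sharp w_g^\dagger=b(g)B$.

For the $O_i$, take $\sigma^x$ and $\sigma^z$ on each qubit of $\mathcal F$ and on both qubits of rung $1$. Conjugation by $w_g$ multiplies each of these ten real operators by a character of $\Gamma$, which we extend to $G$. If the extension is $\chi\in\{1,a,b,ab\}$, give the operator the label $\chi$. If it is $\chi\varphi$, multiply the operator by $\i$ and give it the label $\chi$. Then Eq.~\eqref{eq:wcond} holds for $w_g$. Adding the breaking terms gives $s\leq13$ operators in total.

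By Lemma~\ref{lem:gadget}, the resulting $M$ has symmetry group exactly $\Gamma$, implemented by $U_g=(r_g\otimes w_g)\scK^{[\varphi]}$. All factors are real, and $R_\pm$ and $u\otimes u$ are commuting involutions. So the squares and commutation signs of the $U_{g_i}$ are those of the $f_i$, as required.

To prove irreducibility, let $w$ commute with $B$ and with all $O_i$. Then $w$ acts trivially on $\mathcal F$ and on rung $1$. Suppose that it acts trivially on rungs $1,\dots,j$, with $j<n$, and expand $[B,w]=0$ in Pauli strings on these rungs. For $\alpha=x,z$, the coefficient of $\sigma_j^\alpha$ on either leg is $\mp\i J_j^\alpha[\sigma_{j+1}^\alpha,w]$, with $\sigma_{j+1}^\alpha$ on the same leg. These commutators must vanish, so $w$ acts trivially on rung $j+1$. By induction, $w$ is a scalar.

\emph{The Lindbladian.} Expand the Hermitian and anti-Hermitian parts of $M-\id\otimes B$ in Pauli strings. In operator language,
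\begin{equation}\label{eq:pauli}
M(x)=-\i[H,x]+\sum_\nu c_\nu\,p_\nu x\,p'_\nu .
\end{equation}
Here $p_\nu$ and $p'_\nu$ are Hermitian Pauli strings on the four extra qubits and site $1$. The coefficients $c_\nu\neq0$ are real for the Hermitian terms and imaginary for the anti-Hermitian ones. Call the last two extra qubits $\mathrm e$ and $\mathrm f$, and define
\begin{equation}
L_\nu=\sqrt{|c_\nu|}\;\sigma_{\mathrm e}^z\Big(\kb00_{\mathrm f}\otimes p_\nu+\frac{c_\nu^*}{|c_\nu|}\kb11_{\mathrm f}\otimes p'_\nu\Big).
\end{equation}
These operators are traceless, and $L_\nu^\dagger L_\nu=|c_\nu|\id$. With $\gamma=\sum_\nu|c_\nu|$, the full shifted Lindbladian is therefore
\begin{equation}\label{eq:shifted}
(\scL+\gamma)X=-\i[H,X]+\sum_\nu L_\nu XL_\nu^\dagger .
\end{equation}
Both $\sigma_{\mathrm e}^z$ and $\sigma_{\mathrm f}^z$ are strong symmetries. On the sector of operators $\kb00_{\mathrm e}\otimes\kb01_{\mathrm f}\otimes x$, Eq.~\eqref{eq:shifted} reduces to Eq.~\eqref{eq:pauli}. The eigenvalues of $M$ have real part at most $\|S\|$. This is less than $\gamma$, because some $c_\nu$ are imaginary and do not contribute to $S$. This proves (i).

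\emph{Global symmetries.} Fix $g\in\Gamma$. Since $r_g\otimes w_g$ is a real Pauli string, $U_g(x)=y\,x^\sharp y'^\dagger$ for real Pauli strings $y$ and $y'$, which agree on the chain. Conjugation by $U_g$ sends each term of the sum in Eq.~\eqref{eq:pauli} to plus or minus itself. By linear independence, the sign is $a(g)$ for every Hermitian term and $b(g)$ for every anti-Hermitian one. Put $z=(\sigma_{\mathrm e}^x)^{[a]}$ and
\begin{equation}
\begin{split}
V&=\kb00_{\mathrm f}\otimes y+\kb11_{\mathrm f}\otimes zy',\\
V'&=\kb00_{\mathrm f}\otimes zy+\kb11_{\mathrm f}\otimes y'.
\end{split}
\end{equation}
The map $X\mapsto VX^\sharp V'^\dagger$ preserves the four components $\kb{i}{j}_{\mathrm f}$ of Liouville space and restricts to $U_g$ on our sector. It multiplies the commutator with $H$ in Eq.~\eqref{eq:shifted} by $b(g)$. For the jump terms there are three cases.

On the component $01$, the map is $U_g$ tensored with the identity (or with complex conjugation) on $\mathrm e$, so the signs are the ones just found. On the component $10$, both the terms and the map are the images of those on $01$ under Hermitian conjugation, apart from a factor $z$ on both sides. That factor contributes no sign. On the components $00$ and $11$, each term multiplies $X$ by the same Hermitian Pauli string on both sides and is Hermitian. The signs from $y$, $y'$, and $\sharp$ cancel between the two sides. The factor $z$ acts on one side only and gives $a(g)$, because every $L_\nu$ contains $\sigma_{\mathrm e}^z$.

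So every Hermitian term of Eq.~\eqref{eq:shifted} is multiplied by $a(g)$ and every anti-Hermitian term by $b(g)$. This proves (ii).
\end{proof}

The operators $V$ and $V'$ are controlled Pauli strings rather than Pauli strings. Like the operators in Ref.~\cite{Kawabata26}, they need not satisfy the algebraic assumption of Ref.~\cite{SRP}.

\section{Discussion and outlook}

The classes available to a Lindbladian block depend on one property: whether the block contains a density matrix. If it does, positivity gives the Hermitian part of the resolvent a simple top eigenvalue. This leaves exactly the ten classes identified in Ref.~\cite{SRP}. If it does not, all 54 classes occur, including the fifteen with $\scT_+^2=-1$.

In particular, it is no accident that the Kramers sectors of Ref.~\cite{Kawabata26} contain no density matrix. After the strong symmetries are resolved, no choice of model or symmetry operator can place a $\scC_+^2=-1$ symmetry in the steady-state sector. The same is true of quantum channels and of positive evolutions that do not preserve the trace.

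Our results concern exact symmetries in finite dimension. We have not proved that the examples have random-matrix statistics. The Lindbladians of Theorem~\ref{thm:sharp} are not local, and their symmetry operators need not factorize into ket and bra parts. It remains to be seen whether all ten classes can be realized by local Lindbladians with no unitary symmetry. The boundary terms of Theorem~\ref{thm:all} are engineered, and it would be useful to find simpler, translation-invariant models in the classes with $\scT_+^2=-1$.

\appendix

\section{Proof of Lemma~\ref{lem:base}}
\label{app:base}

Write $N=2m$ with $m$ even, and split $N\times N$ matrices into four $m\times m$ submatrices. Let $\Theta$ be the cyclic shift on $\mathbb C^m$. Let $\Delta$ be diagonal, with its first $m/2$ entries equal to $+1$ and the rest equal to $-1$. Define
\begin{equation}
\begin{aligned}
Z&=\begin{pmatrix}\id&0\\0&-\id\end{pmatrix},&
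v_0&=\begin{pmatrix}0&0\\0&\Delta\end{pmatrix},\\
v_1&=\begin{pmatrix}0&\id\\\id&0\end{pmatrix},&
v_2&=\begin{pmatrix}0&\Theta\\\Theta^\dagger&0\end{pmatrix}.
\end{aligned}
\end{equation}
The Hermitian matrices $\id,Z,v_0,v_1,v_2$ are mutually orthogonal. Each has squared norm $N$, except $v_0$, which has squared norm $N/2$. Set
\begin{equation}
\begin{split}
\Phi(X)={}&\tfrac16\{Z,X\}+\frac1N\Big[\Tr(X)\,\id+\tfrac16\Tr(ZX)\,Z\\
&-\tfrac13\Tr(X)\,Z-\tfrac13\Tr(ZX)\,\id-\tfrac43\Tr(v_0X)\,v_0\\
&-\tfrac13\Tr(v_1X)\,v_1-\tfrac16\Tr(v_2X)\,v_2\Big].
\end{split}
\end{equation}
This superoperator is self-adjoint and preserves Hermiticity.

\emph{Spectrum.} The matrices $\id,Z,v_0,v_1,v_2$ are eigenvectors, with eigenvalues $1,\frac16,-1,-\frac13,-\frac16$, respectively. On their orthogonal complement, only the anticommutator acts. It gives $\frac13$ on the traceless upper-left submatrices, which have dimension $m^2-1$. It gives $-\frac13$ on the traceless lower-right submatrices orthogonal to $v_0$, which have dimension $m^2-2$. It gives $0$ on the rest. So $\pm1$ and $\pm\frac16$ are simple eigenvalues, $\pm\frac13$ each have multiplicity $m^2-1$, and the remaining eigenvalues vanish.

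\emph{Positivity.} Let $F$ be traceless, with submatrices $F_{ij}$. Maps of the form $X\mapsto KX+XK^\dagger$ contribute nothing to Eq.~\eqref{eq:q}, so we may drop the anticommutator and the shift by $-1$. A map $X\mapsto\Tr(vX)\,v'$ with $v$ and $v'$ Hermitian contributes $\Tr(FvF^\dagger v')$. The four terms built from $\id$ and $Z$ therefore contribute
\begin{equation}
\tfrac12\|F_{11}\|^2+\tfrac{11}6\|F_{22}\|^2+\tfrac56\big(\|F_{12}\|^2+\|F_{21}\|^2\big)
\end{equation}
to $Nq_{\Phi-1}(F)$. For a Hermitian unitary $v$,
\begin{equation}
-\Tr(FvF^\dagger v)=\tfrac12\|[v,F]\|^2-\|F\|^2.
\end{equation}
Apply this identity to $v_1$ and $v_2$ with $F$, and to $\Delta$ with $F_{22}$. The terms $\|F_{11}\|^2$ and $\|F_{22}\|^2$ cancel, and we obtain
\begin{equation}
\begin{split}
Nq_{\Phi-1}(F)={}&\tfrac13\big(\|F_{12}\|^2+\|F_{21}\|^2\big)+\tfrac23\|[\Delta,F_{22}]\|^2\\
&+\tfrac16\|[v_1,F]\|^2+\tfrac1{12}\|[v_2,F]\|^2 .
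\end{split}
\end{equation}
If this vanishes, then $F_{12}=F_{21}=0$ and $F_{11}=F_{22}=f$, where $f$ commutes with $\Delta$ and $\Theta$. So $f$ commutes with all cyclic shifts of $\Delta$. Any two basis vectors are given opposite signs by one of these shifts, so $f$ is diagonal. Since it commutes with $\Theta$, it is a scalar. As $F$ is traceless, $F=0$. \qed

\end{document}
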